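# A short proof of the Lanchier–Scarlatos theorems on voter models with confidence threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanchier and Scarlatos gave conditions for fixation, fluctuation and clustering of the one-dimensional voter model with a confidence threshold on an opinion graph. We reprove all three of their theorems, including the fixation theorem for distance-regular graphs. The proof rests on one identity for the expected weight of a single edge. It uses no ancestral paths, large deviations or stochastic domination, and it gives slightly stronger statements.

## 1. Results

Let $\Gamma$ be a finite connected graph whose vertex set $V$ is the set of *opinions*. Write $d$ for its distance, $D$ for its diameter and $r$ for its radius. Fix an integer threshold $\tau$. We assume $|V|\ge2$ and $\tau\ge1$, since otherwise nothing moves.

Each site $x$ of a connected spatial graph, which is $\mathbb Z$ unless stated otherwise, holds an opinion $\eta_t(x)$. For each ordered pair of neighbours, *arrows* $x\to y$ occur at the times of an independent rate-one Poisson process. At such a time, $y$ adopts the opinion of $x$ if their opinions are at distance at most $\tau$. The initial opinions are i.i.d., independent of the arrows, with a law $\rho$ such that $\rho_i>0$ for all $i\in V$.

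The process *fixates* if almost surely every site changes opinion finitely often. It *fluctuates* if almost surely every site changes opinion infinitely often. It *clusters* if $P(\eta_t(x)=\eta_t(y))\to1$ for all $x,y$.

We call $\kappa(s)=\lceil s/\tau\rceil$ the *order* of a distance $s$. The theorems are numbered as in the December 2014 arXiv version of [LS].

**Theorem 1.**

(a) Suppose $V$ has a partition into nonempty sets $V_1,V_2$ with $d(i,j)\le\tau$ for all $i\in V_1$, $j\in V_2$. Then the process fluctuates and clusters.

(b) In particular, it fluctuates and clusters if $r\le\tau$.

(c) If $r\le\tau$, then on any finite connected spatial graph the probability of reaching consensus is at least $\sum_{i\in Z}\rho_i>0$, where $Z=\{i:d(i,j)\le\tau\text{ for all }j\}$.

**Theorem 2.** The process fixates if
$$\sum_{i\ne j}\rho_i\rho_j\,\bigl(\kappa(d(i,j))-2\bigr)\ge0.\tag{1}$$
In particular, it fixates

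(a) if $\rho$ is uniform and $S:=\sum_{i\ne j}\bigl(\kappa(d(i,j))-2\bigr)\ge0$;

(b) for some $\rho$ with positive entries, if $D>2\tau$.

The graph $\Gamma$ is *distance-regular* if, for $d(i,k)=c$, the number
$$I(a,b;c)=\#\{j:d(i,j)=a,\ d(j,k)=b\}$$
depends only on $a,b,c$. Every sphere of radius $b$ then has $h(b)=I(b,b;0)$ points. Put
$$K(a,b,c)=I(c,b;a)/h(b).$$
If $d(i,j)=a$, this is the probability that a uniformly chosen opinion at distance $b$ from $j$ is at distance $c$ from $i$. In [LS] this probability is written $f(a,b,c)/h(b)$. We follow the interpretation given there after Theorem 3 and used in the proof and examples; the display defining $f$ lists the arguments in a different order.

Let $M=\kappa(D)$. For $2\le n\le M$ define
$$p_n=\max_{\kappa(a)=1,\ \kappa(b)=n}\ \sum_{\kappa(c)=n-1}K(a,b,c),\qquad q_n=\min_{\kappa(a)=1,\ \kappa(b)=n}\ \sum_{\kappa(c)=n+1}K(a,b,c).$$
A geodesic of length $b=(n-1)\tau+1$ shows that $K(1,b,b-1)>0$, so $p_n>0$. For $1\le k\le M$ put
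$$W(k)=-1+\sum_{n=2}^k\sigma_n,\qquad\text{where}\quad\sigma_n=\sum_{m=n}^M\frac{q_n\cdots q_{m-1}}{p_n\cdots p_m}.$$
Empty sums are $0$ and empty products are $1$.

**Theorem 3.** If $\Gamma$ is distance-regular, $\rho$ is uniform and
$$S_{\rm reg}:=\sum_{s=1}^Dh(s)\,W(\kappa(s))\ge0,$$
then the process fixates.

### Previous work

Lanchier and Scarlatos [LS] proved these theorems with strict inequalities in the fixation conditions, and with clustering only under the hypothesis $r\le\tau$. They describe Theorem 3 as their most challenging result.

Their fixation proofs follow the method of Bramson and Griffeath [BG], as do [LS1, LS2]. They trace opinions back along ancestral paths, enclose a random interval between two such paths, and control all possible intervals by large deviation estimates. For Theorem 3 they also use the Markov property of the process of edge distances, independence between collisions, and stochastic domination of a birth and death chain. Their fluctuation proof uses Arratia's site recurrence theorem [A].

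The later work on this and related models in [HL, BGHK, B] concerns finite populations. I know of no other proof of Theorems 2 and 3.

### What is new

The contribution is the proof. We apply the identity (2) below twice. The first application shows that each edge is eventually always frozen or always unfrozen. The second shows that frozen edges keep a positive density. Permanently frozen edges then cut the line into finite systems, which gives fixation. Distance-regularity enters the dynamics only through a counting argument at a fixed time. None of the tools listed above is needed, and no result of [LS] is assumed.

The proof also gives three improvements:

- Fixation holds in the boundary cases $S=0$ and $S_{\rm reg}=0$.
- Clustering holds under the partition hypothesis alone.
- For every $\Gamma$, $\tau$ and $\rho$, the process either fixates and does not cluster, or fluctuates and clusters.

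Several ideas are borrowed. The edge process and the weights $\kappa-2$ and $W$ come from [LS]. The martingale in Lemma 4, and its use for Theorem 1(c), come from [L, LS]. Lemma 5 adapts the argument of Nanda, Newman and Stein [NNS] that, by translation invariance, each spin in zero-temperature Ising dynamics makes finitely many energy-lowering flips. Lemma 7 gives a direct proof of the collision formula of [LS], in the spirit of the intertwining criterion of [RP].

## 2. Preliminaries

We use the standard graphical construction [H, Li]. For each $t$, almost surely infinitely many sites on both sides of the origin receive no arrow during $[0,t]$. Between two such sites, the process up to time $t$ consists of finitely many updates.

The law of the process is invariant under translations and reflections of $\mathbb Z$. The process is a translation-equivariant function of i.i.d. data, so the ergodic theorem gives:

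**(E)** If an event has positive probability, then almost surely its translate by $x$ occurs for infinitely many positive and infinitely many negative $x$.

The *size* of an edge is the distance between the opinions at its ends. An edge is *empty* if its size is $0$, *active* if its size is in $[1,\tau]$, and *frozen* if its size exceeds $\tau$. An arrow changes an opinion exactly when it crosses an active edge.

**Lemma 4.** On a finite spatial graph, from any initial configuration, the number $N_t(i)$ of sites with opinion $i$ is a martingale. Almost surely the process stops after finitely many changes, in a configuration with no active edge.

*Proof.* The two arrows across an edge have equal rates and opposite effects on $N_t(i)$. So $N_t(i)$ is a bounded integer-valued martingale, and is therefore eventually constant. Every change of opinion changes some $N_t(i)$, so the process stops. Every edge is crossed by arrows at arbitrarily late times, so no active edge remains. ∎

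## 3. A criterion for fixation

Consider the three distances
$$A_t=d(\eta_t(-1),\eta_t(0)),\qquad B_t=d(\eta_t(0),\eta_t(1)),\qquad C_t=d(\eta_t(-1),\eta_t(1)),$$
and the event $H_t=\{1\le A_t\le\tau,\ B_t\ge1\}$. For every $w:\{0,\dots,D\}\to\mathbb R$ with $w(0)=0$,
$$\boxed{\ \frac{d}{dt}\,E\,w(B_t)=2\,E\Bigl[\bigl(w(C_t)-w(A_t)-w(B_t)\bigr)\mathbf 1_{H_t}\Bigr].\ }\tag{2}$$

To prove this, apply the generator to $w(B_t)$. Four arrows can affect the edge $\{0,1\}$.

- The arrow $-1\to0$ contributes $E[(w(C_t)-w(B_t))\mathbf 1\{A_t\le\tau\}]$. By reflection, so does $2\to1$.
- Each of $0\to1$ and $1\to0$ contributes $-E[w(B_t)\mathbf 1\{B_t\le\tau\}]$. By translation, this equals $-E[w(A_t)\mathbf 1\{A_t\le\tau\}]$.

Adding these terms gives (2) with $\{A_t\le\tau\}$ in place of $H_t$. The two versions agree because $w(C_t)-w(A_t)-w(B_t)=0$ whenever $A_t=0$ or $B_t=0$.

A *collision on* an edge $e$ occurs when $e$ is nonempty and one of its endpoints changes opinion by copying its neighbour outside $e$. Such a copy onto an empty edge makes it active, and arrows across a frozen edge do nothing. Hence **an edge can become frozen, or cease to be frozen, only at a collision on it.**

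Call an edge a *wall* if it is frozen from some time on. Let $\theta$ be the probability that a given edge is a wall.

**Lemma 5.** Almost surely there are finitely many collisions on each edge, and $P(B_t>\tau)\to\theta$. If $\theta>0$, the process fixates.

*Proof.* Take $w(s)=\mathbf 1\{s>0\}$ in (2). On $H_t$ we have $w(C_t)-w(A_t)-w(B_t)\le-1$, so
$$2\int_0^\infty P(H_t)\,dt\le P(B_0>0)\le1.$$
Collisions on $\{0,1\}$ come from the left at rate $\mathbf 1_{H_t}$, and symmetrically from the right. The left side is therefore their expected total number. So this number is almost surely finite, and $\mathbf 1\{B_t>\tau\}$ is eventually constant. Bounded convergence gives $P(B_t>\tau)\to\theta$.

Suppose $\theta>0$. By (E), every site lies in a finite interval $J$ bounded by two walls. From some integer time $n$ on, both walls stay frozen. The process in $J$ then agrees with the process on the finite path $J$, started from $\eta_n|_J$ and driven by the same arrows. By Lemma 4, almost surely these finite processes stop for all of the countably many pairs $(J,n)$. ∎

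The criterion asks that a collision on a frozen edge lower its weight by at most one on average.

**Proposition 6.** Let $w:\{0,\dots,D\}\to[-1,\infty)$ satisfy $w(0)=0$ and $w(s)=-1$ for $1\le s\le\tau$. Suppose that $E\,w(B_0)\ge0$, and that for all $t$,
$$E[w(C_t)\mid A_t=a,\ B_t=b]\ge w(b)-1\qquad\text{whenever }1\le a\le\tau<b\le D.\tag{3}$$
Then the process fixates.

*Proof.* On $H_t$ the integrand in (2) equals $w(C_t)-w(B_t)+1$. By (3), the part of $H_t$ where $B_t>\tau$ makes a nonnegative contribution. On the rest of $H_t$, the integrand is $w(C_t)+2\ge1$. Hence
$$\frac d{dt}E\,w(B_t)\ge2P(A_t=B_t=1)\ge2e^{-6t}P(A_0=B_0=1)>0,$$
where $e^{-6t}$ is the probability that no arrow points to $-1$, $0$ or $1$ by time $t$.

Since $w\le0$ on $[0,\tau]$, for all $t\ge1$ we get
$$\|w\|_\infty\,P(B_t>\tau)\ge E\,w(B_t)\ge E\,w(B_1)>0.$$
By Lemma 5, $\theta>0$ and the process fixates. ∎

## 4. The fixation theorems

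**Proof of Theorem 2.** Put $w(0)=0$ and $w(s)=\kappa(s)-2$ for $s\ge1$. Then $E\,w(B_0)$ is the left side of (1). If $A_t\le\tau<B_t$, the triangle inequality gives $C_t\ge B_t-\tau\ge1$, so $w(C_t)\ge w(B_t)-1$. Thus (3) holds and Proposition 6 applies.

For uniform $\rho$, the left side of (1) is $S/|V|^2$, which gives (a).

For (b), choose $i,j$ with $d(i,j)>2\tau$. At $\rho=(\delta_i+\delta_j)/2$ the left side of (1) is at least $1/2$. By continuity it is positive for nearby $\rho$ with positive entries. ∎

For Theorem 3 we need one more fact.

**Lemma 7.** If $\Gamma$ is distance-regular and $\rho$ is uniform, then for every $t$,
$$P(C_t=c\mid A_t=a,\ B_t=b)=K(a,b,c).$$

*Proof.* Call a law on the configurations of a finite interval *radial* if the probability of a configuration is a function $m$ of its list of edge sizes. The uniform law is radial. Two operations preserve this property.

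*Deleting an end site.* Summing over the opinion at the left end replaces $m$ by $\sum_sh(s)\,m(s,\dots)$. The right end is symmetric.

*Applying an arrow that points to an interior site $x$.* By symmetry, let the arrow be $x-1\to x$. We display only the sizes of $\{x-1,x\}$ and $\{x,x+1\}$, as the others do not change. After the update, a configuration with sizes $(\dots,a,b,\dots)$ has probability
$$\begin{cases}m(\dots,a,b,\dots)&\text{if }a>\tau,\\[2pt]0&\text{if }1\le a\le\tau,\\[2pt]\displaystyle\sum_{a'\le\tau}\sum_{b'}I(a',b';b)\,m(\dots,a',b',\dots)&\text{if }a=0.\end{cases}$$
In the last case we summed over the previous opinion at $x$, using that the opinions at $x-1$ and $x+1$ are at distance $b$. In each case the result depends only on the edge sizes.

Now condition on all arrows up to time $t$. Choose sites $u<-1$ and $v>1$ that receive none of them. The restriction of $\eta_t$ to $[u,v]$ is obtained from a uniform configuration by a fixed finite sequence of arrows pointing to interior sites. So its conditional law is radial. Deleting end sites and averaging over the arrows, we find that the law of $(\eta_t(-1),\eta_t(0),\eta_t(1))$ is radial.

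Therefore, given $\eta_t(-1)=i$, $\eta_t(0)=j$ and $B_t=b$, the opinion $\eta_t(1)$ is uniform on the sphere of radius $b$ about $j$. The claim follows from the definition of $K$. ∎

**Proof of Theorem 3.** Put $w(0)=0$ and $w(s)=W(\kappa(s))$ for $s\ge1$. Then $w\ge-1$, $w=-1$ on $[1,\tau]$, and $E\,w(B_0)=S_{\rm reg}/|V|\ge0$.

To check (3), condition on $A_t=a$ and $B_t=b$ with $1\le a\le\tau<b$, and let $n=\kappa(b)\ge2$. Since $|C_t-b|\le\tau$, the order of $C_t$ is $n-1$, $n$ or $n+1$. Accordingly, $w(C_t)-w(b)$ equals $-\sigma_n$, $0$ or $\sigma_{n+1}$. By Lemma 7, the first case has probability at most $p_n$ and the last has probability at least $q_n$. (For $n=M$ the last case is impossible, and $q_M=\sigma_{M+1}=0$.)

The definition of $\sigma_n$ gives $p_n\sigma_n=1+q_n\sigma_{n+1}$. Hence
$$E[w(C_t)\mid A_t=a,\ B_t=b]-w(b)\ge-p_n\sigma_n+q_n\sigma_{n+1}=-1.$$
Proposition 6 completes the proof. ∎

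**Example.** For the five-cycle with $\tau=1$, we have $h(1)=h(2)=2$, $p_2=1/2$ and $W(2)=1$. Thus $S_{\rm reg}=0$, and the process with uniform $\rho$ fixates. This is the one cycle that [LS] leaves undecided at threshold one.

## 5. Fluctuation, clustering and consensus

**Lemma 8.** For every $\Gamma$, $\tau$ and $\rho$:

(i) $P(\eta_t(0)=i)=\rho_i$ for all $t$ and $i$;

(ii) $P(1\le B_t\le\tau)\to0$.

*Proof.* (i) The derivative of $P(\eta_t(0)=i)$ is
$$\sum_{y=\pm1}E\Bigl[\mathbf 1\{d(\eta_t(0),\eta_t(y))\le\tau\}\bigl(\mathbf 1\{\eta_t(y)=i\}-\mathbf 1\{\eta_t(0)=i\}\bigr)\Bigr].$$
Each term vanishes by the reflection exchanging $0$ and $y$.

(ii) Fix a window of $L$ consecutive edges. Let $U_t$ be the event that at least two of them are active at time $t$. On $U_t$, let $\{x,x+1\}$ be the leftmost active edge of the window. The next nonempty edge to its right, $\{y,y+1\}$, also lies in the window.

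Suppose the only arrows pointing to the $L+1$ sites of the window during $(t,t+1]$ are $x\to x+1,\dots,y-1\to y$, once each and in this order. Then a collision occurs on $\{y,y+1\}$. Given the past, this arrow pattern has probability at least $\delta=e^{-2(L+1)}/L!$. By Lemma 5,
$$\delta\,P(U_t)\le P(\text{there is a collision in the window after time }t)\to0.$$
Counting the active edges of the window gives $L\,P(1\le B_t\le\tau)\le1+L\,P(U_t)$. Let $t\to\infty$ and then $L\to\infty$. ∎

**Proposition 9.** If $\theta>0$, the process fixates and does not cluster. If $\theta=0$, it clusters and fluctuates.

*Proof.* Lemmas 5 and 8(ii) give $P(B_t>0)\to\theta$. By a union bound over the edges between two sites, the process clusters if and only if $\theta=0$. Fixation for $\theta>0$ is in Lemma 5.

Suppose $\theta=0$ and the process does not fluctuate. Then for some opinion $i$, the events $G_x=\{\eta_t(x)=i\text{ for all large }t\}$ have positive probability. By (E), $P(\bigcup_xG_x)=1$. For each $x$, clustering gives
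$$P(G_x,\ \eta_t(0)\ne i)\le P(G_x,\ \eta_t(x)\ne i)+P(\eta_t(x)\ne\eta_t(0))\to0.$$
Finite unions of the $G_x$ have probability arbitrarily close to one, so $P(\eta_t(0)\ne i)\to0$. This contradicts Lemma 8(i), since $\rho_i<1$. ∎

**Proof of Theorem 1.** (a) By Proposition 9, it suffices to rule out fixation. Suppose the process fixates, with limit $\eta_\infty$. By Lemma 8(i) and (E), almost surely every opinion appears in $\eta_\infty$. So some edge joins an opinion of $V_1$ to an opinion of $V_2$, and this edge is active. But by Lemma 8(ii), almost surely $\eta_\infty$ has no active edge.

(b) If $r\le\tau$, then $Z\ne\emptyset$. Apply (a) with $V_1=\{i\}$ for any $i\in Z$.

(c) Let the spatial graph have $N$ sites, and let $i\in Z$. By Lemma 4, the final configuration has no active edge. So if $i$ appears in it, then by connectedness $i$ occupies every site. The martingale property gives
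$$P(\text{consensus on }i)=E\,N_\infty(i)/N=\rho_i.$$
Sum over $i\in Z$. ∎
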